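\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title[Interaction cost of two-qudit gates]{The interaction cost of two-qudit gates}
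\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the control system
$$
i\dot U=\Big(H+\sum_\alpha L_\alpha\dot u_\alpha\Big)U,\qquad U(0)=I,
$$
on the unitary group of $\C^{d_1}\otimes\C^{d_2}$, where the $L_\alpha$ span the local Hamiltonians and the inputs are unbounded, we determine up to universal constants the time needed to reach every gate. If the interaction $H$ has no local part, this time is of order
$$
\frac{(d_1d_2)^{3/2}}{\sqrt{d_1}\,\tr\sqrt{\tr_2H^2}+\sqrt{d_2}\,\tr\sqrt{\tr_1H^2}}.
$$
The estimate has the following features: i) it holds for every $H$ and in all dimensions, with no logarithmic loss; ii) the upper bound concerns exact synthesis; iii) the lower bound holds for all but an exponentially small fraction of the gates, even if impulses and a fixed error are allowed.

This solves, in order of magnitude and for the hardest and the typical gates, the problem of extending the two-qubit theory of interaction cost to higher dimensions, raised by Vidal, Hammerer and Cirac. In particular, two registers of $m$ qubits joined by one Ising coupling need time of order $2^m$, whereas the number of two-qubit gates needed across the cut is of order $4^m$.
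\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interaction cost}

When two quantum systems are weakly coupled, and each of them can be driven by strong fields, their joint propagator is modelled by the Cauchy problem
\begin{align}
\label{E}\tag{E} i\dot U&=\Big(H+\sum_{\alpha}L_\alpha\,\dot u_\alpha\Big)U,\qquad t\ge0,\\
\label{IC}\tag{IC} U(0)&=I.
\end{align}
The state $U$ is a unitary operator, or {\em gate}, on $\C^{d_1}\otimes\C^{d_2}$. The Hermitian matrix $H$ is the {\em interaction}, and the $L_\alpha$ form a basis of the {\em local Hamiltonians} $A_1\otimes I+I\otimes A_2$. No bound is imposed on $\dot u$. Thus \eqref{E} is an impulsive system with noncommuting fields: a local gate $U_1\otimes U_2$ takes no time, and time is spent only to let $H$ act. The question is how much time is needed.

The answer is well understood for two neighbouring problems.
\begin{itemize}
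\item[(i)] {\em Two qubits.} For $d_1=d_2=2$ the quotient of the unitary group by the local gates is a symmetric space. Khaneja, Brockett and Glaser \cite{KBG} used its Cartan decomposition to reduce the problem to a finite-dimensional one. Vidal, Hammerer and Cirac \cite{VHC} then computed the minimal time for every gate and every $H$, and named it the {\em interaction cost}. Related bounds hold for other control groups which fit into a symmetric pair \cite{CHN,ZGB,JLB}.
\item[(ii)] {\em Counting gates.} Instead of measuring time, one may count the two-qubit gates that join two registers, local gates being free \cite{BDKP}. If the smaller register has $m$ qubits, the number needed for an arbitrary unitary is of order $4^m$ \cite{Zha}.
\end{itemize}

At the end of \cite{VHC} the authors ask for an extension to higher dimensions, and point out that the Cartan decomposition has no analogue there. It is known that every nonlocal $H$ makes \eqref{E} controllable \cite{Ben,NBDCD,WRJB}, and there are results on the steering of states (see e.g. \cite{Mal,BCPS}). For gates, the strongest estimate we know of is implicit in the tensor norm inequality of Corr\^ea, Lami and Palazuelos \cite{CLP}. By duality, it gives an upper bound $O(\min\{d_1,d_2\})$ when $H$ is the tensor product of two traceless reflections. Lower bounds based on entanglement entropy grow only logarithmically with the dimension for such an $H$. We are not aware of an earlier determination of the order of growth, even for this interaction.

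Our aim is to find this order for every interaction. The quantities involved are the following.

\begin{definition}\label{def}
Let $N:=d_1d_2$.
\begin{enumerate}
\item {\sc (Interaction cost)} Let $\cR(t)$ be the set of the values $U(s)$, $0\le s\le t$, of the solutions of \eqref{E}-\eqref{IC} with absolutely continuous inputs $u$. The {\em interaction cost} of $U\in\U(N)$ is $C_H(U):=\inf\{t:U\in\cR(t)\}$.
\item {\sc (Controllability time)} We set $T(H):=\sup_{U\in\U(N)}C_H(U)$.
\item {\sc (Width and characteristic time)} Suppose that $H\neq0$ and that both partial traces of $H$ vanish. Set $R_1:=\tr_2(H^2)$ and $R_2:=\tr_1(H^2)$. The {\em width} and the {\em characteristic time} of $H$ are
$$
W(H):=\sqrt{d_1}\,\tr R_1^{1/2}+\sqrt{d_2}\,\tr R_2^{1/2},\qquad \Theta(H):=\frac{N^{3/2}}{W(H)}.
$$
\end{enumerate}
\end{definition}

The condition on the partial traces is only a normalization (see Subsection \ref{hyp}). We shall prove the facts below, where $\asymp$ means equality up to factors that depend neither on $H$ nor on the dimensions.
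\begin{itemize}
\item[a)] {\it (Hardest gate)} One has $T(H)\asymp\Theta(H)$ (Theorem \ref{main}).
\item[b)] {\it (Typical gate)} One has $C_H(U)\asymp\Theta(H)$ outside a set of Haar measure at most $e^{-N^2}$. Allowing impulses or a small fixed error does not lower this order (Theorem \ref{volume}).
\item[c)] {\it (Time versus number of gates)} Let two registers be joined by two-body couplings of total strength one, and let the smaller have $m$ qubits. Then $T(H)\asymp2^m$, the square root of the gate count in (ii) (Corollary \ref{registers}).
\end{itemize}
We do not compute the cost of each individual gate, nor the best constants.

The lower bound is a counting argument. It uses Maurey's empirical method \cite{Pis81}, in the form of a random product formula as in \cite{PQSV,Cam}. The sampling is tuned to the spectra of $R_1$ and $R_2$, so that each factor carries a bounded amount of information. The upper bound is reduced to the average, over a Gaussian target, of the gauge of the convex hull of the local orbit of $H$. The general $MM^*$ estimates for such averages lose logarithmic factors: see \cite{Pis89} for symmetric bodies, \cite{BK} for nonsymmetric ones, and \cite{ASY} for an application to separable states. We avoid this loss by a construction that is quadratic in the target, and we absorb the quadratic term by means of the Maurey--Pisier inequality \cite{Pis86}. For another estimate of a controllability time through the geometry of a homogeneous space, in the single-input case, we refer to \cite{AC}.

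The paper is arranged as follows. Section \ref{timeSec} starts with an example, compares ordinary and impulsive inputs, and states the main results with their corollaries. Section \ref{constSec} concerns the simulation of constant Hamiltonians. Section \ref{arbSec} treats arbitrary inputs and contains the proof of the lower bound. The upper bound is proved in Section \ref{proofSec}. Some remaining questions are collected in Section \ref{lastSec}.

\subsection{Notation}

We write $\fh_n$ for the real space of Hermitian $n\times n$ matrices, with scalar product $\langle X,Y\rangle=\tr(XY)$, and $\fh_n^0$ for the subspace of traceless ones. The trace norm, the Hilbert--Schmidt norm and the operator norm are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. A {\em contraction} is a matrix $Z$ with $\|Z\|_\infty\le1$. The symbol $\tr_i$ denotes the partial trace over the $i$-th factor.

The space of local Hamiltonians is $\fk\subset\fh_N$. Its orthogonal complement
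$$
\fp=\fh_{d_1}^0\otimes\fh_{d_2}^0
$$
consists of the Hermitian matrices whose partial traces vanish. We let $\Pi$ be the orthogonal projection onto $\fp$, and we set $D:=\dim\fp=(d_1^2-1)(d_2^2-1)$. The group of local gates $K:=\{U_1\otimes U_2\}$ acts on $\fp$ by conjugation, and we write $H_k:=kHk^*$ for $k\in K$. The average over the Haar probability measure of $K$ is $\E_k$. The Haar probability measure of $\U(N)$ is $\mu$.

The letter $g$ always denotes a standard Gaussian vector of $\fp$. The letters $c,C$ denote positive universal constants, which may change from line to line.

\subsection{Standing hypotheses}\label{hyp}

From now on we assume that:
\begin{itemize}
\item[(i)] $d_1,d_2\ge2$, so that $\frac9{16}N^2\le D\le N^2$;
\item[(ii)] $H\in\fp$ and $H\ne0$.
\end{itemize}
A general interaction is reduced to (ii) by replacing it with $\Pi H$, since its local part is absorbed by adding a linear function to $u$. We abbreviate $W=W(H)$ and $\Theta=\Theta(H)$. Note that
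\begin{equation}\label{HW}
\|H\|_2=(\tr R_1)^{1/2}\le\tr R_1^{1/2}\le W.
\end{equation}
The complexification $\mathfrak{sl}_{d_1}\otimes\mathfrak{sl}_{d_2}$ of $\fp$ is a nontrivial irreducible representation of $K$. Hence the $H_k$ span $\fp$, the only invariant vector is $0$, and every linear map of $\fp$ that commutes with $K$ is a multiple of the identity.

\subsubsection{Probabilistic tools}
Besides the Sudakov--Fernique comparison and the Gaussian Poincar\'e inequality, we use three known facts.
\begin{itemize}
\item[(P1)] Let $B$ be a complex $n\times n$ matrix whose real and imaginary parts are jointly centered Gaussian. If $\E|y^*Bx|^2\le1$ for all unit vectors $x,y$, then $\E\|B\|_\infty^4\le Cn^2$. Indeed, a union bound over a $\frac14$-net of the sphere gives $\mathbb P(\|B\|_\infty>2s)\le9^{4n}e^{-s^2/2}$.
\item[(P2)] Let $\Phi:\fp\to\fp$ be a polynomial map with $\E\Phi(g)=0$. Let $f:\fp\to[0,\infty[$ be convex and positively homogeneous of degree one, and let $p\ge1$. Then
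$$
\E f(\Phi(g))^p\le(\pi/2)^p\;\E\|\Phi'(g)\|^p\;\E f(g)^p,
$$
where $\|\Phi'(X)\|$ is the norm of the differential as an operator on the Euclidean space $\fp$. To see this, let $\tilde g$ be an independent copy of $g$. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis86} says that $\E\psi(\Phi(g))\le\E\psi(\frac\pi2\Phi'(g)\tilde g)$ for every convex $\psi$. Moreover $\E\psi(A\tilde g)\le\E\psi(\|A\|\tilde g)$ for every linear map $A$, by Jensen's inequality, since $\|A\|\tilde g$ has the law of $A\tilde g$ plus an independent centered Gaussian vector. Now take $\psi=f^p$.
\item[(P3)] For every $\eps>0$, a Hilbert--Schmidt ball of radius $\eps\sqrt N$ in $\U(N)$ has $\mu$-measure at most $(C\eps)^{N^2}$. This follows from Szarek's estimate of the covering numbers of $\U(N)$, see \cite{Sza} and \cite[Theorem 5.11]{AS}.
\end{itemize}

\section{The controllability time}\label{timeSec}

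\subsection{An example}

The expression of $W$ may look more elaborate than necessary. The next example shows that the usual norms of $H$ cannot replace it, and it displays the main obstacle to an upper bound.

\begin{example}\label{ex}
Let $d_1=d_2=d$. Let $x\in\C^d$ be a unit vector, $\phi\in\C^d\otimes\C^d$ a maximally entangled unit vector, and $S$ the operator that exchanges the two factors. Consider
$$
H^{a}:=\Big(xx^*-\frac Id\Big)\otimes\Big(xx^*-\frac Id\Big),\qquad H^{b}:=\phi\phi^*-\frac I{d^2},\qquad H^{c}:=S-\frac Id.
$$
A direct computation gives
$$
W(H^a)=4\sqrt d\,(1-1/d)^{3/2},\quad W(H^b)=2\sqrt{d^2-1},\quad W(H^c)=2d\sqrt{d^2-1}.
$$

\noindent{\bf Fact 1.} {\em One has $T(H^a)\asymp d^{5/2}$, $T(H^b)\asymp d^2$ and $T(H^c)\asymp d$.}

This follows from Theorem \ref{main} below. Observe that $H^a$ and $H^b$ are both rank-one projections up to local terms, and that all their Schatten norms are of order one.

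\smallskip
\noindent{\bf Fact 2.} {\em If $-H^c=\sum_jt_jH^c_{k_j}$ with $t_j\ge0$ and $k_j\in K$, then $\sum_jt_j\ge d^2-1$.}

Indeed, for $k=U_1\otimes U_2$ one has $\langle H^c,H^c_k\rangle=|\tr(U_1U_2^*)|^2-1\ge-1$, while $\langle H^c,-H^c\rangle=-(d^2-1)$.

\smallskip
The usual way to synthesize $e^{-iX}$ is to write $\Pi X$ as a positive combination of local conjugates of the interaction. By Fact 2, for $H^c$ and a bounded $X$ this can take time of order $d^2$, which is $d$ times the controllability time. Fact 2 also shows that the convex hull of the orbit may be very far from centrally symmetric.
\end{example}

\subsection{Impulses and limit solutions}

In \cite{KBG,VHC} local gates are applied instantaneously. In the language of impulsive control, one then uses graph completions \cite{BR} of piecewise constant inputs. The gates obtained in time at most $t$ form the set
$$
\cP(t):=\Big\{k_ne^{-it_nH}k_{n-1}\cdots e^{-it_1H}k_0:\ n\ge0,\ k_j\in K,\ t_j\ge0,\ \sum_jt_j\le t\Big\}.
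$$
More generally, one may accept any value approached by ordinary solutions, as is done for the limit solutions of Aronna and Rampazzo \cite{AR}. All such values at time $t$ belong to the closed set
$$
\cL(t):=\bigcap_{s>t}\overline{\cR(s)}.
$$
This set is the most convenient one for the proofs, and the choice does not affect the controllability time.

\begin{proposition}\label{cons}
For $s,t\ge0$ one has $\cR(t)\cup\cP(t)\subset\cL(t)$ and $\cL(s)\cL(t)\subset\cL(s+t)$. If $\cL(t)=\U(N)$, then $\cR(s)=\cP(s)=\U(N)$ for every $s>t$. In particular,
$$
T(H)=\inf\{t:\cP(t)=\U(N)\}=\inf\{t:\cL(t)=\U(N)\}.
$$
\end{proposition}

\begin{proof}
Concatenation of inputs gives $\cR(s)\cR(t)\subset\cR(s+t)$, and the same inclusion follows for $\cL$. It is obvious for $\cP$. Every $k\in K$ equals $e^{-iL}$ for some $L\in\fk$, and $e^{-i(L+\delta H)}\in\cR(\delta)$ for $\delta>0$. Hence $K\subset\cL(0)$, and therefore $\cP(t)\subset\cL(t)$. Approximating $\dot u$ in $L^1$ by step functions and using the Trotter formula, we also get $\cR(t)\subset\overline{\cP(t)}$.

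Suppose that $\cL(t)=\U(N)$, and let $\delta>0$. Then $\cR(t+\delta)$ and $\cP(t+\delta)$ are dense. Since $\fp$ is irreducible, $iH$ and $i\fk$ generate the Lie algebra of $\U(N)$. By Krener's theorem, a bracket generating family of vector fields reaches a set with nonempty interior in time at most $\delta$ (see \cite[Chapter 3]{Jur}). So $\cR(\delta)$ contains a nonempty open set $\Omega$. For every $U\in\U(N)$, the open set $U\Omega^{-1}$ meets $\cR(t+\delta)$, whence $U\in\cR(t+2\delta)$. The same argument applies to $\cP$.
\end{proof}

\subsection{The order of the controllability time}

Our main result is the following.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that, for all $d_1,d_2\ge2$ and every nonzero $H\in\fp$,
$$
c\,\Theta(H)\le T(H)\le C\,\Theta(H).
$$
Moreover, $c\,\Theta(H)\le C_H(U)\le C\,\Theta(H)$ for all $U$ outside a set of $\mu$-measure at most $e^{-N^2}$.
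\end{theorem}

The proof is completed in Section \ref{proofSec}. The lower bounds come from the next estimate, which is proved in Section \ref{arbSec}.

\begin{theorem}\label{volume}
For every $\eps\in\,]0,1]$,
$$
\mu\Big\{U\in\U(N):\ \|U-V\|_2\le\eps\sqrt N\ \text{ for some }V\in\cL(\eps\Theta)\Big\}\le(C\eps)^{D}.
$$
\end{theorem}

Since $\|U\|_2=\sqrt N$, the number $\eps$ is here a relative error.

For many interactions the formula becomes simpler. Set
$$
\sigma^2:=\frac{\tr H^2}{N},\qquad\kappa:=\frac{N\tr H^4}{(\tr H^2)^2}.
$$

\begin{corollary}\label{kurt}
One has
$$
c\,\frac{\min\{d_1,d_2\}}{\sigma}\le T(H)\le C\sqrt\kappa\;\frac{\min\{d_1,d_2\}}{\sigma}.
$$
\end{corollary}

\begin{proof}
Let $d_1\le d_2$. Since $\tr R_i=N\sigma^2$, the Cauchy--Schwarz inequality gives $W\le2d_2\sqrt N\sigma$, that is, $\Theta\ge d_1/(2\sigma)$. On the other hand $\tr R_2^2\le d_1\tr H^4=d_1N\kappa\sigma^4$. By H\"older's inequality,
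$$
\tr R_2^{1/2}\ge\frac{(\tr R_2)^{3/2}}{(\tr R_2^2)^{1/2}}\ge\frac{N\sigma}{\sqrt{d_1\kappa}},
$$
so that $\Theta\le\sqrt\kappa\,d_1/\sigma$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{registers}
Consider two registers of $m_1\le m_2$ qubits and a nonzero interaction $H=\sum J_{PQ}\,P\otimes Q$, where $J$ is a real matrix and $P$, $Q$ run over the single-qubit Pauli operators of the first and of the second register. Then
$$
T(H)\asymp\frac{2^{m_1}}{\|J\|_2}.
$$
\end{corollary}

\begin{proof}
Here $\sigma=\|J\|_2$. A product of four single-qubit Pauli operators is traceless unless they are equal in pairs. In the expansion of $N^{-1}\tr H^4$ there are three pairings for each register, and each of the nine combinations contributes at most $\|J\|_2^4$, by the Cauchy--Schwarz inequality. So $\kappa\le9$.
\end{proof}

\begin{remark}
The absence of ancillas is essential. Take a single Ising coupling of unit strength, and add $m_1$ spare qubits to the second register. The two coupled qubits can be exchanged in time $3\pi/4$ \cite{VHC}. Hence one can move the first register across, apply any gate locally, and move the register back, in total time $3\pi m_1/2$. By Corollary \ref{registers}, ancillas thus reduce the interaction cost of most gates exponentially.
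\end{remark}

\section{The case of constant Hamiltonians}\label{constSec}

\subsection{The simulation overhead}

Set $\cO:=\conv\{H_k:k\in K\}$, and let
$$
h(Y):=\max_{k\in K}\langle Y,H_k\rangle,\qquad Y\in\fp,
$$
be its support function. For $Y\ne0$ the function $k\mapsto\langle Y,H_k\rangle$ has mean zero and is not identically zero, so $h(Y)>0$. Thus the compact convex set $\cO$ is a neighbourhood of $0$ in $\fp$.

\begin{definition}[cf. \cite{Ben,WRJB}]
The {\em overhead} of $X\in\fp$ is
$$
\gamma(X):=\min\{t\ge0:X\in t\cO\}=\max\{\langle Y,X\rangle:Y\in\fp,\ h(Y)\le1\}.
$$
\end{definition}

The function $\gamma$ is finite, convex and positively homogeneous. By Example \ref{ex} it need not be even. Its role is explained by the following standard observation.

\begin{proposition}\label{trotter}
For every $X\in\fh_N$ one has $e^{-iX}\in\cL(\gamma(\Pi X))$.
\end{proposition}

\begin{proof}
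Write $X=L+\sum_jt_jH_{k_j}$, with $L\in\fk$, $t_j\ge0$ and $\sum_jt_j=\gamma(\Pi X)$. The gates $\big(e^{-iL/n}\prod_jk_je^{-it_jH/n}k_j^*\big)^n$ belong to $\cP(\gamma(\Pi X))$ and converge to $e^{-iX}$.
\end{proof}

\subsection{Conjugation by nonunitary matrices}

We show next that, at the price of a constant factor, one of the two local unitaries can be replaced by any contraction. This will allow us to choose it as an affine function of the target.

\begin{proposition}\label{contr}
For every complex $d_1\times d_1$ matrix $Z$ and every $k\in K$,
$$
\gamma\Big(\Pi\big[(Z\otimes I)H_k(Z\otimes I)^*\big]\Big)\le84\,\|Z\|_\infty^2.
$$
\end{proposition}

\begin{proof}
Write $d=d_1$, and fix $Y\in\fp$ with $h(Y)\le1$. Choose an orthonormal basis $(T_b)$ of $\fh^0_{d_2}$ and expand
$$
Y=\sum_bY_b\otimes T_b,\qquad H_k=\sum_bA_b\otimes T_b,\qquad Y_b,A_b\in\fh_d^0.
$$
For a matrix $Z$ and for $M,M'\in\fh_d$, set
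$$
q(Z):=\sum_b\tr(Y_bZA_bZ^*),\qquad\beta(M,M'):=\sum_b\tr(Y_bM)\tr(A_bM').
$$
Then $q(Z)=\langle Y,(Z\otimes I)H_k(Z\otimes I)^*\rangle$, so $q\le1$ on unitary matrices. We have to prove that $q\le84$ on contractions. We shall only use that $q\le1$ on unitaries and that $Y_b,A_b\in\fh_d^0$. Note that $q(xy^*)=\beta(xx^*,yy^*)$, and that $\beta$ vanishes when one of its arguments is $I$.

\smallskip
{\em Step 1: if $0\le M,M'\le I$, then $\beta(M,M')\ge-d$.}
Write the traceless parts of $M$ and $M'$ as $\sum_ja_jx_jx_j^*$ and $\sum_la'_ly_ly_l^*$, with orthonormal bases $(x_j)$ and $(y_l)$. Then $|a_j|,|a_l'|\le1$ and $\sum a_j=\sum a_l'=0$. Hence the matrix with entries $(1-a_ja_l')/d$ is doubly stochastic. For a permutation $\rho$, average $q$ over the unitaries $\sum_l\zeta_lx_{\rho(l)}y_l^*$, where the $\zeta_l$ are independent uniform phases. This gives $\sum_lq(x_{\rho(l)}y_l^*)\le1$. By Birkhoff's theorem,
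$$
1\ge\sum_{j,l}\frac{1-a_ja_l'}{d}\,q(x_jy_l^*)=-\frac{\beta(M,M')}{d}.
$$

{\em Step 2: if $Z$ is a contraction of rank at most $r:=\lfloor d/2\rfloor$, then $q(Z)\le7$.}
The two properties that we use are preserved when the argument of $q$ is multiplied on both sides by fixed unitaries. By the singular value decomposition we may thus assume $Z=PZP$, where $P$ is an orthogonal projection of rank $r$. Since $2r\le d$, the Halmos dilation provides $U_0\in\U(d)$ with $PU_0P=Z$.

Set $P':=I-P$ and $s:=d-r$. Let $V,V'$ be independent Haar unitaries of the range of $P'$, extended by zero. The matrix
$$
(P+V)U_0(P+V')=Z+PU_0V'+VU_0P+VU_0V'
$$
is unitary. Apply $q$ and take the expectation. The cross terms vanish, because the law of $(V,V')$ is invariant under multiplication of $V$ and $V'$ by independent phases. Since $\E[VAV^*]=s^{-1}\tr(P'A)P'$, we obtain
$$
1\ge q(Z)+\frac1s\Big[\beta(PU_0P'U_0^*P,P')+\beta(P',PU_0^*P'U_0P)+\beta(\theta P',P')\Big],
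$$
where $\theta:=s^{-1}\tr(P'U_0P'U_0^*)\in[0,1]$. By Step 1, $q(Z)\le1+3d/s\le7$.

\smallskip
{\em Step 3: arbitrary contractions.}
Let $P$ now be a uniformly distributed projection of rank $r$. By invariance, $\E[P\otimes P]$ is a combination of the identity and of the exchange operator. Its traces against these two operators are $r^2$ and $r$. It follows that
$$
\E[PAP]=\eta A+\eta'\tr(A)I,\qquad\eta=\frac{r(rd-1)}{d(d^2-1)}\ge\frac1{12},
$$
for some number $\eta'$. As the $Y_b$ are traceless, $\eta\,q(Z)=\E\,q(PZ)\le7$.
\end{proof}

\subsection{The mean overhead}

Although some targets have a very large overhead, a Gaussian target does not.

\begin{theorem}\label{mean}
One has $\E\gamma(g)\le CD/W$.
\end{theorem}

The proof is given in Section \ref{proofSec}.

\section{The case of arbitrary inputs}\label{arbSec}

An input may oscillate arbitrarily fast, so it has no finite set of parameters that one could count. We shall replace it, at a controlled loss of precision, by a random word in a finite alphabet.

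\subsection{Sampling the interaction}

\begin{proposition}\label{sample}
There exist a finite set $\cA$, matrices $X_a\in\fh_N$ and numbers $\ell_a\ge0$, for $a\in\cA$, with the following properties:
\begin{itemize}
\item[(i)] $\sum_{a\in\cA}e^{-\ell_a}\le1$;
\item[(ii)] for every $X\in\cO$ there is a random element $a$ of $\cA$ such that
$$
\E X_a=X,\qquad\E\|X_a\|_2^2\le512\,W^2,\qquad\E\ell_a\le8.
$$
\end{itemize}
\end{proposition}

\begin{proof}
We use orthonormal eigenbases of $R_1$ and $R_2$, and we call $r_{i,j}$ the eigenvalues of $R_i$. The entries of $H$ in the product basis satisfy
\begin{equation}\label{rows}
\sum_{l,j',l'}|H_{jl,j'l'}|^2=r_{1,j},\qquad\sum_{j,j',l'}|H_{jl,j'l'}|^2=r_{2,l}.
\end{equation}
Set $p_{i,j}:=W^{-1}(r_{i,j}/d_i)^{1/2}$. By the definition of $W$,
\begin{equation}\label{pij}
\sum_{i,j}d_i\,p_{i,j}=1,\qquad\sum_{i,j:\,r_{i,j}>0}\frac{r_{i,j}}{p_{i,j}}=W^2.
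\end{equation}

Let $\xi$ be uniform on $]0,1]$, and say that the index $(i,j)$ is {\em kept} if $\xi\le p_{i,j}$. Let $P_i$ be the projection onto the span of the kept eigenvectors of $R_i$, let $n_i$ be its rank, and set $\nu:=n_1+n_2$. The sets of kept indices are nested as $\xi$ varies, so $\nu$ determines $P_1$ and $P_2$. Define a Hermitian matrix $H^\nu$ by
$$
H^\nu_{jl,j'l'}:=\frac{H_{jl,j'l'}}{\min\{p_{1,j},\,p_{2,l},\,p_{1,j'},\,p_{2,l'}\}}
$$
if the four indices are kept, and by $H^\nu_{jl,j'l'}:=0$ otherwise. The denominator is the probability that the four indices are kept. By \eqref{rows}, it is positive whenever the numerator is nonzero. Hence $\E H^\nu=H$. The reciprocal of the minimum is at most the sum of the four reciprocals, so \eqref{rows} and \eqref{pij} give
\begin{equation}\label{var}
\E\|H^\nu\|_2^2\le2W^2,\qquad\E(d_1n_1+d_2n_2)=1.
\end{equation}

The $d_i\times d_i$ matrices $Z$ with $Z=ZP_i$ form a real space of dimension $2d_in_i$. Its unit ball for $\|\cdot\|_\infty$ has a $\frac12$-net with at most $5^{2d_in_i}$ points. Multiply this net by $2$, and call the resulting set $\cN_i^\nu$. Its elements have norm at most $2$. Its convex hull contains the unit ball, because every point of the ball is a sum $\sum_{n\ge0}2^{-n}z_n$ with $z_n$ in the net.

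Let $\cA$ be the set of the tuples $a=(\nu,Z_1,Z_2,Z_1',Z_2')$, where $\nu$ is a possible value of the variable above and $Z_i,Z_i'\in\cN_i^\nu$. Let $X_a$ be the Hermitian part of
$$
(Z_1\otimes Z_2)\,H^\nu\,(Z_1'\otimes Z_2')^*,
$$
and set
$$
\ell_a:=(\nu+1)\log2+4(d_1n_1+d_2n_2)\log5.
$$
Then $\sum_ae^{-\ell_a}\le\sum_{\nu\ge0}2^{-\nu-1}=1$, which is (i).

The set of matrices $X$ for which (ii) holds is convex. So it is enough to treat $X=H_k$, with $k=U_1\otimes U_2$. Draw $\xi$. Given $\xi$, draw $Z_1,Z_2,Z_1',Z_2'$ independently in their sets, in such a way that $Z_i$ and $Z_i'$ have mean $U_iP_i$. Since $H^\nu$ is supported on the range of $P_1\otimes P_2$, the conditional mean of $X_a$ is $kH^\nu k^*$. Thus $\E X_a=H_k$. Finally, $\|X_a\|_2\le16\|H^\nu\|_2$ and $\E\nu\le1$, so \eqref{var} gives $\E\|X_a\|_2^2\le512\,W^2$ and $\E\ell_a\le2\log2+4\log5<8$.
\end{proof}

\subsection{A net for the reachable set}

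\begin{proposition}\label{net}
For every $t>0$ there is a set $\cV\subset\U(N)$ with at most $e^{24N^2}$ elements, such that every point of $\cR(t)$ is within Hilbert--Schmidt distance $40\,tW/N$ of $K\cV$.
\end{proposition}

\begin{proof}
Set $n:=N^2$ and $\tau:=t/n$. Let $\cV$ consist of the products
$$
e^{-i\tau X_{a_n}}\cdots e^{-i\tau X_{a_1}}\qquad\text{with}\qquad\ell_{a_1}+\dots+\ell_{a_n}\le24n.
$$
By Proposition \ref{sample}(i), there are at most $e^{24n}$ of them.

Consider a solution $U(\cdot)$ of \eqref{E}-\eqref{IC} and a time $s_0\le t$. Let $k(s)\in K$ solve $i\dot k=\sum_\alpha\dot u_\alpha L_\alpha k$ with $k(0)=I$. Then $U(s_0)=k(s_0)V$, where $V$ is the propagator over $[0,t]$ of the Hamiltonian
$$
\tilde H(s):=\begin{cases}k(s)^*Hk(s),&s\le s_0,\\0,&s>s_0.\end{cases}
$$
Split $[0,t]$ into $n$ intervals of length $\tau$. Let $V_j$ be the propagator of $\tilde H$ over the $j$-th interval, and let $\bar H_j\in\cO$ be the average of $\tilde H$ there. Iterating the integral equation for $V_j$ twice, and using $\|\tilde H(s)\tilde H(s')\|_1\le\|H\|_2^2$ and \eqref{HW}, we get
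$$
\|V_j-I+i\tau\bar H_j\|_1\le\tfrac12\tau^2W^2.
$$
Choose independent random elements $a_1,\dots,a_n$ as in Proposition \ref{sample}(ii), with $\E X_{a_j}=\bar H_j$. Since $|e^{-ix}-1+ix|\le x^2/2$ for real $x$,
$$
\|\E e^{-i\tau X_{a_j}}-I+i\tau\bar H_j\|_1\le\tfrac12\tau^2\,\E\|X_{a_j}\|_2^2\le256\,\tau^2W^2.
$$
Set $\hat V:=e^{-i\tau X_{a_n}}\cdots e^{-i\tau X_{a_1}}$. By independence, $\E\hat V$ is the product of the contractions $\E e^{-i\tau X_{a_j}}$. A telescoping sum gives $\|V-\E\hat V\|_1\le\frac{513}2n\tau^2W^2$. As $V$ and $\hat V$ are unitary,
$$
\E\|V-\hat V\|_2^2=2\,\mathrm{Re}\tr\big(V^*(V-\E\hat V)\big)\le513\,\frac{t^2W^2}{N^2}.
$$
By Markov's inequality, each of the events $\|V-\hat V\|_2>40\,tW/N$ and $\sum_j\ell_{a_j}>24n$ has probability at most $1/3$. Hence some outcome avoids both. For this outcome $\hat V\in\cV$ and $\|U(s_0)-k(s_0)\hat V\|_2\le40\,tW/N$.
\end{proof}

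\subsection{Proof of Theorem \ref{volume}}

Apply Proposition \ref{net} with $t=2\eps\Theta$. Since $\cL(\eps\Theta)\subset\overline{\cR(t)}$, every point of $\cL(\eps\Theta)$ is within distance $80\,\eps\sqrt N$ of $K\cV$.

Every element of $K$ equals $e^{-iL}$, with $L\in\fk$ and $\|L\|_\infty\le2\pi$. The map $L\mapsto e^{-iL}$ is $1$-Lipschitz for $\|\cdot\|_\infty$, and $\dim\fk=N^2-D$. So $K$ has an $\eps$-net for $\|\cdot\|_\infty$ with at most $(C/\eps)^{N^2-D}$ points. Therefore the set in the statement is covered by at most $e^{24N^2}(C/\eps)^{N^2-D}$ Hilbert--Schmidt balls of radius $82\,\eps\sqrt N$. By (P3) its measure is at most $C^{N^2}\eps^D$. The conclusion follows because $N^2\le2D$. \qed

\section{Proofs of Theorems \ref{mean} and \ref{main}}\label{proofSec}

\subsection{Two preliminary lemmas}

The first lemma explains the name given to $W$. For $Y\in\fp$, define the seminorm
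$$
\omega(Y):=\max\big\{|\langle Y,ZHZ^*\rangle|:\ Z=Z_1\otimes Z_2,\ \|Z_1\|_\infty\le1,\ \|Z_2\|_\infty\le1\big\}.
$$

\begin{lemma}\label{width}
One has $\E\,\omega(g)^2\le CW^2$.
\end{lemma}

\begin{proof}
Let $Z=Z_1\otimes Z_2$ and $Z'=Z_1'\otimes Z_2'$, with all the factors contractions. Since $\|(A\otimes I)H\|_2=\|AR_1^{1/2}\|_2$, and likewise for the second factor,
$$
\|ZHZ^*-Z'HZ'^*\|_2\le2\|(Z-Z')H\|_2\le2\sum_{i=1,2}\|(Z_i-Z_i')R_i^{1/2}\|_2.
$$
For $i=1,2$, let $G_i$ be a $d_i\times d_i$ matrix, and let the real and imaginary parts of all the entries be independent standard Gaussians. By the last inequality, the increments of the process $\langle g,ZHZ^*\rangle$ are dominated in $L^2$ by those of $\sqrt8\sum_i\mathrm{Re}\tr(G_i^*Z_iR_i^{1/2})$. The Sudakov--Fernique inequality and (P1) give
$$
\E\max_Z\langle g,ZHZ^*\rangle\le\sqrt8\sum_i\E\|G_i\|_\infty\tr R_i^{1/2}\le CW.
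$$
The maximum is nonnegative and $g$ is symmetric, so $\E\,\omega(g)\le CW$. Finally, $\omega$ is $\|H\|_2$-Lipschitz. By the Poincar\'e inequality and \eqref{HW}, the variance of $\omega(g)$ is at most $W^2$.
\end{proof}

The second lemma bounds the differential of an equivariant quadratic map in terms of its size.

\begin{lemma}\label{quad}
Let $Q:\fp\to\fp$ be a homogeneous quadratic map such that $Q(kXk^*)=kQ(X)k^*$ for all $k\in K$ and $X\in\fp$. Then $\E Q(g)=0$ and
$$
\E\|Q'(g)\|^2\le\frac CD\,\E\|Q(g)\|_2^2.
$$
\end{lemma}

\begin{proof}
The vector $\E Q(g)$ is invariant, hence zero. Write $\langle Q(X),Y\rangle=\chi(X,X,Y)$, where $\chi$ is a $K$-invariant trilinear form, symmetric in its first two arguments. Since $\E Q(g)=0$, Wick's formula gives
\begin{equation}\label{wick}
\E\|Q(g)\|_2^2=2|\chi|^2,
\end{equation}
where $|\cdot|$ is the Euclidean norm of tensors.

By Schur--Weyl duality, the $\U(d)$-invariant trilinear forms on $\fh_d^0$ are spanned by
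$$
\mathsf s_d(A,A',A''):=\tr\big((AA'+A'A)A''\big),\quad\mathsf a_d(A,A',A''):=i\tr\big((AA'-A'A)A''\big).
$$
These two forms are orthogonal, one being symmetric and the other antisymmetric. For an orthonormal basis $(T_b)$ of $\fh_d^0$ one has $\sum_bT_bAT_b=\tr(A)I-A/d$, which yields the familiar values
$$
|\mathsf s_d|^2=\frac{2(d^2-4)(d^2-1)}d,\qquad|\mathsf a_d|^2=2d(d^2-1).
$$
Thus $\mathsf s_2=0$, and in all other cases the squared norm is at least $d(d^2-1)$.

The $K$-invariant trilinear forms on $\fp$ are spanned by the four tensor products of these forms. The two mixed products are antisymmetric in the first two arguments. Therefore
$$
\chi=\tfrac12\alpha_+\,\mathsf s_{d_1}\otimes\mathsf s_{d_2}-\tfrac12\alpha_-\,\mathsf a_{d_1}\otimes\mathsf a_{d_2}
$$
for some real $\alpha_\pm$, and we take $\alpha_+=0$ if $\min\{d_1,d_2\}=2$. By \eqref{wick},
\begin{equation}\label{Qlow}
\E\|Q(g)\|_2^2\ge\tfrac12(\alpha_+^2+\alpha_-^2)\,ND.
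\end{equation}

Let $X\mapsto X^\Gamma$ be the transposition of the second factor. It is an isometry of $\fh_N$ which preserves $\fp$. If $X=\sum_jA_j\otimes B_j$ with Hermitian $A_j,B_j$, then
$$
X^2\pm\big((X^\Gamma)^2\big)^\Gamma=\frac12\sum_{j,l}(A_jA_l\pm A_lA_j)\otimes(B_jB_l\pm B_lB_j).
$$
Hence $Q=\alpha_+Q_++\alpha_-Q_-$, where $Q_\pm(X):=\Pi\big[X^2\pm((X^\Gamma)^2)^\Gamma\big]$. Clearly $\|Q_\pm'(X)\|\le2\|X\|_\infty+2\|X^\Gamma\|_\infty$. The matrices $g$ and $g^\Gamma$ have the same law, and they satisfy the hypothesis of (P1). So
$$
\E\|Q'(g)\|^2\le C(\alpha_+^2+\alpha_-^2)\,N.
$$
Comparison with \eqref{Qlow} ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}

We must show that $\E\gamma(g)\le CD/W$. Exchanging the two factors if necessary, we assume
\begin{equation}\label{side}
\sqrt{d_1}\,\tr R_1^{1/2}\ge W/2,
\end{equation}
and we write $d=d_1$. The idea is to move each $H_k$ towards the target $X$ by one step of a gradient ascent in the first factor, and then to average over $k$.

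For $X\in\fp$ and $k=U_1\otimes U_2$, define the $d\times d$ matrices
$$
R^{(k)}:=\tr_2(H_k^2)=U_1R_1U_1^*,\qquad B=B(X,k):=d^{-1/2}\,\tr_2(XH_k)\,\big(R^{(k)}\big)^{-1/2}.
$$
The inverse square root is taken on the range of $R^{(k)}$, and is zero on its kernel. Since $\E_kH_k=0$, for $\eps\in\,]0,1]$ we have
\begin{equation}\label{F}
\Pi\,\E_k\Big[\big((I+\eps B)\otimes I\big)H_k\big((I+\eps B)\otimes I\big)^*\Big]=\eps F_1(X)+\eps^2F_2(X),
\end{equation}
where
\begin{align*}
F_1(X)&:=\Pi\,\E_k\big[(B\otimes I)H_k+H_k(B\otimes I)^*\big],\\
F_2(X)&:=\Pi\,\E_k\big[(B\otimes I)H_k(B\otimes I)^*\big].
\end{align*}
The map $F_1$ is linear and $F_2$ is homogeneous quadratic. For $k'=V_1\otimes V_2\in K$ one has $B(k'Xk'^*,k'k)=V_1B(X,k)V_1^*$. By the invariance of the Haar measure, both maps commute with the action of $K$.

\begin{claim}\label{c1}
For every $k\in K$ one has $\E\|B(g,k)\|_\infty^4\le C$.
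\end{claim}

Let $(T_b)$ be an orthonormal basis of $\fh^0_{d_2}$, and expand $H_k=\sum_bA_b\otimes T_b$ and $g=\sum_bg_b\otimes T_b$. The $g_b$ are independent standard Gaussian vectors of $\fh_d^0$, and
$$
R^{(k)}=\sum_bA_b^2,\qquad M:=\tr_2(gH_k)=\sum_bg_bA_b.
$$
For all vectors $y,v$ one has $\E|y^*g_bv|^2\le|y|^2|v|^2$. Hence, for unit vectors $x$ and $y$,
$$
\E|y^*Bx|^2\le\frac1d\sum_b\big|A_b(R^{(k)})^{-1/2}x\big|^2\le\frac1d.
$$
Claim \ref{c1} follows from (P1).

\begin{claim}\label{c2}
One has $F_1(X)=\lambda X$, with $\lambda\ge\frac{3W}{4D}$.
\end{claim}

By irreducibility, $F_1$ is a multiple $\lambda$ of the identity, and $\lambda D=\E\langle g,F_1(g)\rangle$. With the notation above,
$$
\tr\big(g(B\otimes I)H_k\big)=\sum_b\tr(g_bBA_b)=\tr(BM^*)=d^{-1/2}\tr\big((R^{(k)})^{-1/2}M^*M\big).
$$
Since $\E g_b^2=(d-1/d)I$, we have $\E[M^*M]=(d-1/d)R^{(k)}$. Thus, by \eqref{side},
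$$
\lambda D=2(1-d^{-2})\sqrt d\,\tr R_1^{1/2}\ge\tfrac34W.
$$

\begin{claim}\label{c3}
The number $\Lambda:=\big(\E\|F_2'(g)\|^2\big)^{1/2}$ satisfies $\Lambda\le C\lambda$.
\end{claim}

For every $Y\in\fp$, the definition of $\omega$ gives
$$
\langle Y,F_2(X)\rangle\le\omega(Y)\,\E_k\|B(X,k)\|_\infty^2.
$$
Choose $X=g$ and $Y=F_2(g)$. By the Cauchy--Schwarz inequality and Claim \ref{c1},
$$
\E\|F_2(g)\|_2^2\le C\big(\E\,\omega(F_2(g))^2\big)^{1/2}.
$$
Since $\E F_2(g)=0$, we can apply (P2) with $f=\omega$ and $p=2$. Together with Lemma \ref{width}, this bounds the right-hand side by $C\Lambda W$. Lemma \ref{quad} now yields $\Lambda^2\le C\Lambda W/D$. Hence $\Lambda\le CW/D$, and Claim \ref{c3} follows from Claim \ref{c2}.

\smallskip
We can now conclude. Take $X=g$ in \eqref{F}. By the convexity of $\gamma$, Proposition \ref{contr} and Claim \ref{c1},
$$
\E\gamma\big(\eps\lambda g+\eps^2F_2(g)\big)\le84\;\E\,\E_k\|I+\eps B(g,k)\|_\infty^2\le C.
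$$
By (P2), applied with $\Phi=-F_2$, $f=\gamma$ and $p=1$,
$$
\E\gamma(-F_2(g))\le\frac\pi2\,\Lambda\,\E\gamma(g).
$$
Since $\gamma$ is subadditive, these two estimates give
$$
\eps\lambda\,\E\gamma(g)\le C+\frac\pi2\,\eps^2\Lambda\,\E\gamma(g).
$$
By Claim \ref{c3} there is a universal $\eps\in\,]0,1]$ with $\pi\eps\Lambda\le\lambda$. As $\E\gamma(g)$ is finite, the last term can be absorbed in the left-hand side. We obtain $\E\gamma(g)\le C/\lambda\le CD/W$. \qed

\begin{remark}
Let $w(H):=\E h(g)$ be the Gaussian width of the local orbit of $H$. Lemma \ref{width} gives $w(H)\le CW$. From $\|g\|_2^2\le h(g)\gamma(g)$ we get $cD\le(\E\|g\|_2)^2\le w(H)\,\E\gamma(g)$. In view of Theorem \ref{mean},
$$
w(H)\asymp W(H)\qquad\text{and}\qquad w(H)\,\E\gamma(g)\asymp D.
$$
So Theorem \ref{mean} is sharp, and Theorem \ref{main} can also be written as $T(H)\asymp N^{3/2}/w(H)$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

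We begin with the lower bounds. By Theorem \ref{volume}, there is a universal $\eps>0$ such that $\mu(\cL(\eps\Theta))\le e^{-2D}\le e^{-N^2}$. Every $U$ outside $\cL(\eps\Theta)$ satisfies $C_H(U)\ge\eps\Theta$. In particular, $T(H)\ge\eps\Theta$.

It remains to prove that $T(H)\le C\Theta$. We pass from Gaussian Hamiltonians to random gates, and then from random gates to all gates. For $A\in\fh_N$, set
$$
\psi(A):=\int_{\U(N)}\gamma\big(\Pi(VAV^*)\big)\,d\mu(V).
$$
This function is convex, positively homogeneous and invariant under unitary conjugation. It does not change if a multiple of $I$ is added to $A$.

\begin{claim}\label{c4}
If $X\in\fh_N$ and $\|X\|_\infty\le\pi$, then $\psi(X)\le C\Theta$.
\end{claim}

For $A\in\fh_N^0$, let $S_r(A)$ be the sum of the $r$ largest eigenvalues of $A$. This is a concave function of $r$, it vanishes at $r=0$ and at $r=N$, and its maximum is $\|A\|_1/2$. Hence
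$$
S_r(A)\ge\frac{\|A\|_1}{2N}\min\{r,N-r\}.
$$
The traceless part $X_0$ of $X$ has operator norm at most $2\pi$, so $S_r(X_0)\le2\pi\min\{r,N-r\}$. Therefore the spectrum of $\|A\|_1X_0$ is majorized by that of $4\pi NA$. By the theorems of Hardy--Littlewood--P\'olya and Birkhoff, the first matrix is a convex combination of unitary conjugates of the second. It follows that
$$
\|A\|_1\,\psi(X)\le4\pi N\,\psi(A).
$$
Now let $A$ be a standard Gaussian vector of $\fh_N^0$, and take expectations. The law of $A$ is unitarily invariant and $\Pi A$ has the law of $g$, so $\E\psi(A)=\E\gamma(g)$. Moreover, by $\|A\|_2^2\le\|A\|_1\|A\|_\infty$, the Cauchy--Schwarz inequality and (P1),
$$
\E\|A\|_1\ge\frac{(\E\|A\|_2)^2}{\E\|A\|_\infty}\ge cN^{3/2}.
$$
By Theorem \ref{mean},
$$
\psi(X)\le\frac C{\sqrt N}\,\E\gamma(g)\le\frac{CD}{\sqrt N\,W}\le C\Theta,
$$
which proves Claim \ref{c4}.

\smallskip
Write each $U\in\U(N)$ as $e^{-iX(U)}$, where $X(U)$ is Hermitian with spectrum in $]-\pi,\pi]$. Then $X(VUV^*)=VX(U)V^*$ for every unitary $V$. Since $\mu$ is invariant under conjugation, Claim \ref{c4} gives a universal constant $C_0$ such that
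$$
\int\gamma(\Pi X(U))\,d\mu(U)=\int\psi(X(U))\,d\mu(U)\le C_0\Theta.
$$
Set $t:=3C_0\Theta$. By Markov's inequality and Proposition \ref{trotter}, $\mu(\cL(t))\ge2/3$. For any $U\in\U(N)$, the set $U\cL(t)^{-1}$ has the same measure, so it meets $\cL(t)$. Hence $U\in\cL(t)\cL(t)\subset\cL(2t)$. We have shown that $\cL(2t)=\U(N)$, and Proposition \ref{cons} gives $T(H)\le6C_0\Theta$. \qed

\section{Possible developments}\label{lastSec}

Theorem \ref{main} fixes the scale of the interaction cost in all dimensions. We mention three questions that it leaves open.

\subsection{Individual gates and sharp constants}
Theorem \ref{volume} is a counting statement, and it does not exhibit a gate whose cost is of order $\Theta$. It would be interesting to find explicit ones, already for the Ising coupling of two registers. One may also ask whether $T(H)/\Theta(H)$ converges, as $d\to\infty$, for the three families of Example \ref{ex}.

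\subsection{Explicit inputs}
Our upper bound goes through a duality argument and the Trotter formula. It gives no useful estimate on the number of impulses or on the total variation of $u$. We do not know how large these must be if every gate is to be reached in time $C\Theta$.

\subsection{More than two parties}
For several systems coupled in pairs, the nonlocal Hamiltonians no longer form an irreducible representation of the local group. Most directions are then reached only through iterated Lie brackets. The averaging used in Theorem \ref{mean} cannot produce these directions, so a sharp upper bound would need a further idea.

\end{document}
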